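# Higher Order Slavnov–Taylor Breakings: Non-Locality and Its Exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when a breaking of the Slavnov–Taylor identities (STI), left in place at the order $n$ where it first appears, is followed by a local breaking at order $n+1$. We consider renormalizable four-dimensional gauge theories with scalars and fermions, in any $R_\xi$ gauge with $\xi>0$. The order $n$ and the finite counter-terms are arbitrary.

**a)** For any compact group and any matter, a breaking that survives when the Abelian ghosts are set to zero is followed by a non-local one, which couples arbitrarily many distinct points. For semisimple groups this covers every breaking.

**b)** For one Abelian factor, coupled to matter without gauge singlets, the same holds with exactly one family of exceptions: the Abelian ghost times a constant or, if the $U(1)$ is unbroken, times a function of first degree in the fields. This class contains the Standard Model, QED and the Abelian Higgs–Kibble model.

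In these theories a chiral gauge anomaly is therefore non-local at second order in every renormalization scheme.

## 1 Introduction

The STI express gauge invariance at the quantum level. They can fail because the theory is anomalous, or because the finite counter-terms that restore them have not been added. Finding these counter-terms is a substantial part of higher order calculations in chiral theories [1]. Here we ask what an unremoved breaking, of either origin, does at the following order.

Let $\Gamma=\Gamma^{(0)}+\hbar\Gamma^{(1)}+\dots$ be the effective action and $(\cdot,\cdot)$ the antibracket. Suppose that the STI first fail at order $n\ge1$:
$$\tfrac12(\Gamma,\Gamma)=\sum_{m\ge n}\hbar^m\mathcal A_m ,\qquad \Delta\equiv\mathcal A_n\neq0 . \tag{1}$$
According to the Quantum Action Principle (QAP) [2], the right-hand side is the insertion of an integrated local operator. This operator has ghost number one and dimension at most four, ghosts being given dimension zero. Hence $\Delta$ is local and
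$$\mathcal A_{n+1}=I(\Delta)+\text{local terms}, \tag{2}$$
where $I(\Delta)$ is the sum of the one-loop 1PI graphs with one vertex $\Delta$. With $S_0=(\Gamma^{(0)},\cdot)$, the Jacobi identity gives
$$S_0\Delta=0,\qquad S_0\mathcal A_{n+1}+(\Gamma^{(1)},\Delta)=0 . \tag{3}$$
The first equation is the Wess–Zumino condition [3].

Higher order consistency conditions were studied in [4, 5]. The separation (2) into a dressing of the lower order anomaly and a new local term was developed in [6], and the algebra obeyed by the local terms in [7, 8]. The dressing is commonly expected to be non-local. These works do not determine for which $\Delta$ its non-local part cancels.

The closest result is that of Picariello and Quadri [9]. For $n=1$ in the Abelian Higgs–Kibble model, they derived the non-locality of $\mathcal A_2$ from the second equation in (3), and found terms with arbitrarily many fields. They concluded that $\mathcal A_2$ is local only if $\mathcal A_1=0$, and argued by analogy that the same happens in anomalous theories. Their test uses the coefficient $a+bp^2$ of the term $c\,\phi_2$ in $\mathcal A_1$. It does not see breakings without this term, such as the triangle anomaly. It does not see $a$ either: by the ghost equation, $a$ multiplies $\int c\,\delta\Gamma^{(1)}/\delta\bar c$, which is shown to vanish in the same paper.

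In this paper we give a classification, at any order and for non-Abelian theories as well. We call a functional **tame** if there is an $N$ such that each of its position-space kernels vanishes wherever at least $N$ arguments are pairwise distinct. Local functionals are tame. So is every polynomial in the fields, however non-local its momentum dependence. A functional which is not tame has non-local amplitudes with arbitrarily many legs.

We work with the Euclidean action of Appendix A, with $\xi>0$. We assume that $\Gamma$ exists through order $n+1$ and respects the QAP, Euclidean invariance, ghost number, the gauge condition and the ghost equation. The counter-terms need not respect the rigid gauge group or any discrete symmetry. Our results are the following.

**a)** *Let the gauge group be compact and the matter arbitrary. If $\Delta$ does not vanish when the Abelian ghosts are set to zero, then $\mathcal A_{n+1}$ is not tame.*

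**b)** *Let the gauge algebra be $\mathfrak g_s\oplus\mathfrak u(1)$, with $\mathfrak g_s$ semisimple or zero. Denote the Abelian generator by $Y$, its ghost by $c^Y$ and the scalar vacuum value by $v$. Assume that some matter field carries $Y$-charge, and that no combination of matter fields is neutral under the whole algebra. Then $\mathcal A_{n+1}$ is tame if and only if*
$$\Delta=\int d^4x\;c^Y(w+\ell),\qquad \ell=0\ \text{ if }\ Yv\ne0, \tag{4}$$
*with $w$ constant and $\ell$ linear in the vector and scalar fields. In that case $\mathcal A_{n+1}$ is local.*

The proof evaluates no loop integral. Section 2 turns the vanishing of one-loop kernels at separated points into identities for tree graphs, and Section 3 solves them. Two ideas are borrowed. Null separations select neighbouring vertices of a graph, as in [10]. Products of plane waves with complex momenta determine a function, as in Calderón's inverse problem [11].

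## 2 Consistency conditions at separated points

The operator $S_0$ replaces one argument of a kernel by one or more coincident arguments, so it preserves tameness. If $\mathcal A_{n+1}$ is tame, eqs. (2) and (3) therefore show that
$$X\Gamma^{(1)}\equiv(\Gamma^{(1)},\Delta)\qquad\text{and}\qquad I(\Delta) \tag{5}$$
are both tame. Throughout this section $F$ is one of these two functionals, and is assumed to be tame.

Both are sums of one-loop graphs with one distinguished element, which we call the *mark*. We write internal legs as $\delta A,\delta c,\dots$ The vertices are listed in Appendix B.

**Marks in $X\Gamma^{(1)}$.** Up to signs, the vector field $X$ shifts each antifield by the derivative of $\Delta$ with respect to its field, and conversely. The antifields are $L$ for the non-Abelian ghosts and $K$ for the other fields. Write $X=X_0+X_1+\dots$, where $X_d$ comes from the part of $\Delta$ of degree $d+1$. The lowest terms of $\Delta$ are
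$$\int w_ac^a+\int c^a\ell_a,\qquad \ell_a=P_{ab}(\square)\,\partial\!\cdot\!A^b+Q_a(\square)\cdot\phi , \tag{6}$$
with $P=P^0+P^1\square$ and $Q=Q^0+Q^1\square$. The mark is the place where $X$ acts:

- $X_0$ gives $L$ a constant value. This produces a marked line joining two $\delta\bar c$ legs.
- $X_1$ replaces an external $A$ or $\phi$ by $L$, or an external $c$ by $K$.
- $X_d$ with $d\ge2$ needs $d$ external legs at the same point.

**Marks in $I(\Delta)$.** The mark is the vertex $\Delta$. We shall use $I(\Delta)$ only under the hypotheses of b), after Section 3.2 has reduced $\Delta$ to the form
$$\Delta=\int c^Y(w+\ell+O). \tag{7}$$
Here $\ell$ is linear, and $O$ has degree two to four, in the Abelian vector $B$ and the $\mathfrak g_s$-invariant matter fields. There are two cases.

- If $Yv=0$, no vertex contains $\delta\bar c^Y$. The ghost of the mark is then an external leg.
- If $Yv\neq0$, we shall have $O=O(B)$ and $\ell=P(\square)\,\partial\!\cdot\!B+\lambda\,Yv\cdot\phi$. The term $\ell$ gives a marked line from a $\delta\bar c$ leg to a $\delta A$ or $\delta\phi$ leg. The quadratic part of $O$ can mark a single external $B$, with internal legs $\delta c^Y,\delta B$, or a single external $c^Y$, with internal legs $\delta B,\delta B$.

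In all cases *no marked line ends on a $\delta c$ leg, and no marked vertex with a single external leg has a $\delta\bar c$ leg.*

### 2.1 Opening the loop

Let $\Omega$ be a non-empty set of external legs. Some of them, the *core*, may be smeared with test functions supported in one closed ball. The others, the *probes*, sit at distinct points outside the ball. Each probe belongs to a cubic vertex of its own, and no counter-term contributes to a one-loop amplitude with separated legs.

Denote by
$$R^{ij}(x,x'|\Omega)$$
the sum of the open chains with exactly one mark which start from $\delta\Phi^i(x)$, pass through all the legs of $\Omega$, and finish at $\delta\Phi^j(x')$. It is real-analytic in $x,x'$ away from $\Omega$. Each *end* of the chain has a type ($c$, $\bar c$, $A$ or matter) and a direction in internal space. A statement about an end will always hold for all its vector or spinor components.

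Take $\Omega$ with at least $N$ probes, and add three more probes at $x,z,x'$. The corresponding amplitude of $F$ vanishes. Choose $x\ne x'$ close to each other compared with their distance from $\Omega$, and continue $z$ to a neighbourhood of the complex point
$$z=\tfrac12(x+x')+\tfrac i2|x-x'|\,\hat e ,$$
where $\hat e$ is a real unit vector orthogonal to $x-x'$.

At this point $\zeta=z-x$ and $\zeta'=z-x'$ are null, and $\zeta\cdot\zeta'\ne0$. Thus $t=\zeta^2$ and $t'=\zeta'^2$ are independent local coordinates. Lines from $z$ to $\Omega$ are holomorphic there. Lines from $z$ to $x$ or $x'$ have poles and logarithms in $t$ or $t'$.

By monodromy, the part of the amplitude without logarithms vanishes by itself. Its terms with poles in both $t$ and $t'$ come only from graphs in which $z$ is adjacent to both $x$ and $x'$. The rest of such a graph is a chain $R$. We use three choices of probes. Each gives a relation for nearby $x,x'$, which extends to all $x,x'$ by analyticity.

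**(i) Probes $A,L,A$**, with colours $h_1,h_2,h_3\in\mathfrak g_s$. The two $\delta c$ legs of $L$ must end on $\delta\bar c$ legs, so these three vertices and the two lines between them are unmarked. For polarizations $\epsilon,\epsilon'$, the coefficient of $t^{-2}t'^{-2}$ is a non-zero multiple of $(\epsilon\cdot\zeta)(\epsilon'\cdot\zeta')$ times the left-hand side of
$$(\operatorname{ad}h_1\operatorname{ad}h_2\operatorname{ad}h_3)_{ab}\,R^{c^ac^b}=0 . \tag{8}$$

**(ii) Probes $K_\phi,B,K_\phi$**, with directions $\chi,\chi'$ for the two scalar antifields. None of the three vertices has a $\delta\bar c$ leg. The inner lines are therefore unmarked scalar lines, and the vertex at $z$ is unmarked. The coefficient of $t^{-2}t'^{-1}$ gives
$$(T_a\chi\cdot YT_b\chi')\,R^{c^ac^b}=0 . \tag{9}$$

**(iii) Probes $B,B,B$**, when $Yv=0$ and $F=I(\Delta)$. These probes are unmarked, and the inner lines are charged scalars or fermions. If charged scalars exist, only they contribute to $t^{-3}t'^{-2}$. The coefficient is proportional to $(\epsilon_1\cdot\zeta)(\epsilon_2\cdot\zeta)(\epsilon_3\cdot\zeta')$, and we obtain
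$$(Y^3)_{ij}\,R^{ij}=0, \tag{10}$$
summed over the scalars.

If no scalar is charged, write $\zeta=\pi\tilde\pi$ and $\zeta'=\pi'\tilde\pi'$ in spinors, and give the middle probe the polarization $\pi\tilde\pi'$. At order $t^{-2}t'^{-2}$, one orientation of the fermion line is proportional to $\langle\pi\pi\rangle=0$. The other is proportional to $\langle\pi\pi'\rangle[\tilde\pi\tilde\pi']\propto\zeta\cdot\zeta'\neq0$. The outer polarizations select arbitrary spinor components. Hence (10) holds for the ends $\bar\psi_i,\psi_j$.

### 2.2 Changing the ends

Suppose that a linear relation among the $R^{ij}$ holds whenever $\Omega$ has at least $k$ probes. Place one probe at $y$ and let $x\to y$. Only the chains whose first line joins $x$ to $y$ are singular. The coefficient of the strongest singularity is a chain starting at $y$, and it must vanish.

We obtain a relation that holds with $k-1$ probes, and in which one end has changed. The vertices of Appendix B give the following moves, up to non-zero factors. The last column is the power of $|x-y|$ that is used.

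| Move | End, direction | Probe, direction | New end, direction | Power |
|---|---|---|---|---|
| 1 | $c,\ \eta$ | $A,\ h$ | $c,\ [h,\eta]$ | $-3$ |
| 2 | $c,\ \eta$ | $c,\ h$ | $A,\ [h,\eta]$ | $-3$ |
| 3 | $A,\ \eta$ | $c,\ h$ | $\bar c,\ [h,\eta]$ | $-2$ |
| 4 | $A,\ \eta$ | matter, $\chi$ | matter, $T_\eta\chi$ | $-3$ (scalar), $-2$ (fermion) |
| 5 | matter, $\eta$ | $A,\ h$ | matter, $T_h\eta$ | $-3$ |
| 6 | matter, $\eta$ | matter of the same spin, $\chi$ | $A,\ (\eta\cdot T_a\chi)_a$ | $-3$ |
| 7 | $c,\ Y$ | $c^Y$ | $\phi,\ Y^2v$ | $-2$ |
| 8 | $\phi,\ \eta$ | $c^Y$ | $\bar c,\ (T_av\cdot Y\eta)_a$ | $-2$ |

Move 4 for scalars uses $\partial_\mu D_{\mu\nu}=\xi\,\partial_\nu G$, with $\xi\neq0$. Move 3 first gives the vanishing of the gradient of the new chain. The chain itself then vanishes because it decays at infinity.

A move is valid provided that a mark on the new line or on the new probe does not contribute to the singularity used. We check this as follows.

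- Moves 1, 2 and 7 are always valid, because the new line starts on $\delta c$ and ends on $\delta\bar c$.
- In $X\Gamma^{(1)}$, moves 4–6 are valid, because an $L$ vertex has no vector or matter leg. Moves 3 and 8 will be used only when $X_0=0$ and the ghost probe in question cannot be marked.
- In $I(\Delta)$ with $Yv=0$, moves 4–6 are valid because their probes and lines cannot be marked.
- In $I(\Delta)$ with $Yv\ne0$, moves 5 and 6 are valid for scalars. A marked probe has no $\delta\phi$ leg, and a marked line leaving $\delta\phi$ is only logarithmically singular and carries at most one derivative. Move 4 is valid if $P=0$.

### 2.3 The non-Abelian ends

Let $\mathfrak g_\alpha$ be a simple ideal. Fix any $\Omega$. From (8) and move 1 we get
$$(\operatorname{ad}h_1\cdots\operatorname{ad}h_m)_{ab}\,R^{c^ac^b}(x,x'|\Omega)=0$$
for all sufficiently large $m$ and all $h_i\in\mathfrak g_\alpha$.

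The complexified adjoint representation is irreducible. By Burnside's theorem it generates the full matrix algebra. The long products span a non-zero two-sided ideal of this simple algebra, hence all of it. So $R^{cc}$ vanishes for directions in $\mathfrak g_\alpha$. Since $[\mathfrak g_\alpha,\mathfrak g_\alpha]=\mathfrak g_\alpha$, moves 2, 3 and 4 give:

**(N)** *For every $\Omega$, $R$ vanishes when both ends are of type $c$ or $A$, with directions in $\mathfrak g_\alpha$. For $F=X\Gamma^{(1)}$, if $X_0=0$ and the non-Abelian ghost probes are unmarked, either end may also be $\bar c$ in $\mathfrak g_\alpha$, or matter in the span of the $T_h\chi$ with $h\in\mathfrak g_\alpha$.*

### 2.4 The Abelian ends

Assume the hypotheses of b). A form $\operatorname{tr}(T_aY^kT_b)$ is invariant, so it is block diagonal with respect to the simple ideals and $Y$. When it is contracted with $R^{c^ac^b}$ or $R^{A^aA^b}$, only its $YY$ entry survives, by (N).

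Let $Yv\neq0$. In (9) put $\chi'=Y\chi$ and sum over an orthonormal basis. Since $\operatorname{tr}Y^4\ne0$ on the scalars, $R^{c^Yc^Y}=0$ when $\Omega$ has many probes.

Let $W$ be the smallest gauge-invariant space of scalars containing $Yv$. The operator $Y$ is invertible on $W$. Move 7, followed by any number of moves 5, therefore shows that $R$ vanishes for two ends in $W$ and for every $\Omega$. Now apply move 6 with $\chi=Y\eta$, and sum over an orthonormal basis of $W$. The new direction is $\operatorname{tr}_W(T_aY)$, which is non-zero only for $a=Y$. The new end is $B$.

Let $Yv=0$ and $F=I(\Delta)$. Apply move 5 to (10) a large odd number $m$ of times, with $h=Y$. Then apply move 6 to both ends and sum over a basis. This gives $\operatorname{tr}(T_aY^{m+3}T_b)R^{A^aA^b}=0$. Since $\operatorname{tr}Y^{m+5}\neq0$, we have $R^{BB}=0$ for every $\Omega$.

With moves 4 and 8 we conclude:

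**(A)** *Let $Yv\ne0$ or $F=I(\Delta)$. For every $\Omega$, $R$ vanishes when both ends are $B$ or scalars in $W$. When move 4 is valid, either end may be any $Y$-charged matter field. For $F=X\Gamma^{(1)}$ with $X_0=0$ and unmarked $c^Y$ probes, either end may also be $\bar c$ in the direction $\beta_a=T_av\cdot Yv$, for which $\beta_Y\ne0$.*

### 2.5 Free solutions

Suppose that the first and last lines of the chains are unmarked. Amputating them defines a bilinear form $\mathcal T(u,u')$, which depends on $u,u'$ only near $\Omega$.

Let $H$ be the free wave operator and $D$ its inverse. Applying $H$ at an end shows that the vanishing of $R$ extends to the smallest mass-invariant space containing the directions of that end. Let $u$ take values in this space and solve $Hu=0$ near $\Omega$. For a cut-off $\theta$ equal to one near $\Omega$,
$$\theta u=D*H(\theta u),$$
and $H(\theta u)$ is supported away from $\Omega$. The same holds for $u'$. Hence $R=0$ implies
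$$\mathcal T(u,u')=0\quad\text{for all such solutions }u,u'. \tag{11}$$

The solutions can be chosen independently near different probes. By the Cauchy–Kovalevskaya theorem, their values at a point are free, as are the first derivatives of the bosons. The next derivatives are constrained only by $Hu=0$.

We shall also insert plane waves in (11). Given masses $m,m'$ and a generic real $k$, set
$$p=\kappa k+i\hat e\sqrt{m^2+\kappa^2k^2},\qquad p'=k-p,\qquad \kappa=\frac{k^2-m^2+m'^2}{2k^2}, \tag{12}$$
where $\hat e$ is any real unit vector orthogonal to $k$. Then $p^2=-m^2$, $p'^2=-m'^2$, and the product of the two waves is $e^{ikx}$.

As $\hat e$ varies, the momenta $p$ span $\mathbb C^4$, and so do the polarizations orthogonal to them. The spinor solutions for $\hat e$ and $-\hat e$ intersect trivially, because the difference of the two momenta is not null. Together they span all spinors. Thus *a compactly supported function whose integral against all products $u\,u'$ vanishes has zero Fourier transform, component by component.*

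## 3 Higher orders

We now assume that $\mathcal A_{n+1}$ is tame and determine $\Delta$.

### 3.1 Non-Abelian ghosts

In this subsection the compact group and the matter are arbitrary, and $F=X\Gamma^{(1)}$. We allow no external Abelian ghosts, so that $X$ is generated by the restriction of $\Delta$ to zero Abelian ghosts. We show that this restriction vanishes, starting with the terms (6).

Let $\Omega$ consist of two ghost probes, at $y$ and $y'$, with colours $h\in\mathfrak g_s$ and $h'\in\mathfrak g_\alpha$. Use (N) and (11) with two vector ends. Take $u$ to vanish near $y'$ and $u'$ to vanish near $y$, and impose $u(y)=0$.

The unmarked vertex at $y$ contains $u$ undifferentiated, so it drops out. The mark must then be at $y$, and (11) becomes
$$h^aP_{ab}(\square_y)\,\partial_{y\mu}[u_\mu(y),f(y)]^b=0,\qquad f(y)=\partial_\nu G(y-y')\,[u'_\nu(y'),h'] . \tag{13}$$
Choose $\partial_\nu u_\mu(y)=\Lambda_{\mu\nu}u_0$, with $u_0\in\mathfrak g_\alpha$ and $\Lambda$ arbitrary. As $y'\to y$, the most singular term is
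$$2\,h\cdot P^1[u_0,\Lambda_{\mu\nu}\partial_\mu\partial_\nu f].$$
Commutators span $\mathfrak g_\alpha$, so $P^1_{ab}=0$ for non-Abelian $a,b$. What remains is $\operatorname{tr}\Lambda\;h\cdot P^0[u_0,f]$, and $P^0_{ab}=0$ as well.

Next add a probe at $z$, either a scalar or an Abelian vector, and leave $u(y)$ free. A marked ghost probe now has no $\delta A$ leg, so the vertices at $y$ and $y'$ are unmarked. Each sends a differentiated ghost line to $z$. Scale the distances between $y,z,y'$ by $\varepsilon\to0$. There are two kinds of chains:

- If the mark is $X_0$, the vertex at $z$ is the non-derivative ghost–scalar vertex. The chain is $O(\varepsilon^{-4})$.
- If the mark is at $z$, the leading term is the highest-derivative part of $\ell_a$ acting on $\partial_\mu g(z-y)\,\partial_\nu g(z-y')$, times an arbitrary commutator in $\mathfrak g_\alpha$. Here $g(x)=1/(4\pi^2x^2)$.

None of the operators $1,\ \partial_\rho,\ \square,\ \square\partial_\rho$ annihilates this product. The second kind of chain therefore grows at least as $\varepsilon^{-6}$ unless $\ell_a=0$, and the first cannot cancel it. Hence $\ell_a=0$ for every non-Abelian $a$.

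The terms of $S_0\Delta=0$ containing two non-Abelian ghosts and nothing else now read $\int w\cdot[c,c]=0$. So $w$ has no non-Abelian component, and $X_0=X_1=0$.

If the restriction of $\Delta$ is still non-zero, let $d+1\ge3$ be its lowest degree. No probe can be marked, so the full statement (N) applies. Let $\Omega$ be a core with $d$ legs. The mark must absorb all of them. Thus $\mathcal T$ is a single cubic vertex, whose external leg is $X_d$ evaluated on the core.

Two $\bar c$ ends select the $L$ vertex:
$$\int X_d^L\cdot[u,u']=0 . \tag{14}$$
The plane waves (12) give $X_d^L=0$. This says that the part of $\Delta$ of degree $d+1$ does not depend on the non-Abelian ghosts. But each of its monomials contains such a ghost, since the ghost number is one. This contradiction proves **a)**.

### 3.2 The Abelian ghost

Assume the hypotheses of b), and keep $F=X\Gamma^{(1)}$. By a), every term of $\Delta$ contains $c^Y$. Then $X_0=0$, and $X_1$ marks only external legs $c^Y$.

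Take a core with one leg $c^Y$. Let one end be $\bar c$ in $\mathfrak g_\alpha$, and the other a vector or matter end allowed by (N). These ends select the $K$ vertex:
$$\int X^K\cdot T_{u}\,u'=0 , \tag{15}$$
with $X=X_1$ and $u$ a ghost solution. By (12), $X_1^K$ is annihilated by $\mathfrak g_s$. Thus $\ell\equiv\ell_Y$ contains no non-Abelian vector, and $Q\equiv Q_Y$ is $\mathfrak g_s$-invariant. Since there is no neutral matter, $Q$ lies in the range of $Y$.

If $Yv=0$, the vertex of a $\mathfrak g_s$-invariant $K$ has a leg $\delta c^Y$ which cannot be attached to anything. All components of $X$ along such antifields contribute only local terms, and we drop them from $X$. This removes $X_1$.

If $Yv\ne0$, take two probes $c^Y$ at $y,y'$ and two charged scalar ends, as allowed by (A). With $u,u'$ localized as in (13), eq. (11) reads
$$Q(\square_y)\cdot\big[Yu(y)\,G^{Yb}(y-y')\big]\;T_bv\cdot Yu'(y')\;\pm\;(y,u\leftrightarrow y',u')=0 . \tag{16}$$
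The relative sign will not matter. For $u(y)=0$ the second term vanishes. The leading singularity of the first is
$$2\,(Q^1\cdot Y\partial_\mu u)\,\partial_\mu g\;(Yv\cdot Yu'),$$
so $Q^1=0$. For general $u(y)$ the leading singularity now gives
$$(Q^0\cdot Yu)(Yv\cdot Yu')=\mp(Q^0\cdot Yu')(Yv\cdot Yu).$$
Therefore $Q^0=\lambda Yv$ for some constant $\lambda$.

If $\lambda\neq0$, then $Yv$ is $\mathfrak g_s$-invariant. In that case $\bar c^Y$ enters the classical action only through
$$\int\bar c^Y\big[-\square+\xi\,Yv\cdot Y(v+\phi)\big]c^Y .$$
The operator in brackets is symmetric, so $\int c^Y\delta/\delta\bar c^Y$ is a linear symmetry of the action. By the ghost equation, $X_1$ acts on $\Gamma^{(1)}$ as a multiple of this symmetry. By the QAP, $X_1\Gamma^{(1)}$ is local. We drop $X_1$ in this case too.

Suppose that the remaining vector field is non-zero, and let $d\ge2$ be its lowest degree. No probe is marked. Take a core with $d$ legs, as in Section 3.1.

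Equations (14) and (15) show that $X_d^L=0$ and that $X_d^K$ is $\mathfrak g_s$-invariant. If $Yv=0$, the invariant components have been dropped. If $Yv\ne0$, use (15) with the end $\bar c$ in the direction $\beta$ of (A). It gives $\beta_Y\,YX_d^K=0$. In both cases $X_d^K=0$.

It remains to exclude components of $X_d$ along the fields. They come from terms of $\Delta$ with an antifield. As $X_d^L=0$, such a term contains $c^Y$ at least twice. By power counting and Euclidean invariance the only candidate is $K^a_\mu\,c^Y\partial_\mu c^Y$, which shifts the non-Abelian vectors by some $X^A_\mu$. The ends $c$ and $\bar c$ give
$$\int\partial_\mu u\cdot[X^A_\mu,u']=0 .$$
The Fourier transform of $X^A$ is then orthogonal to all the momenta (12), so $X^A=0$.

Hence $X_d=0$, a contradiction. All components of $X$ other than the dropped ones vanish. This means that $\Delta$ has the form (7), with the restrictions stated after that equation.

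### 3.3 The one-loop insertion

We now take $F=I(\Delta)$. Let $O_2,O_3,O_4$ be the symmetric multilinear forms given by the derivatives of $O$ at zero. Fermionic arguments are taken Grassmann-valued.

We first note that if $O_2$ vanishes on all pairs of free solutions, then
$$O_2(u,u')=Zu\cdot Hu'+Zu'\cdot Hu \tag{17}$$
for a constant matrix $Z$. Indeed, consider the terms with a second derivative of a boson or a first derivative of a fermion. By power counting their other factor is undifferentiated. They vanish whenever the kinetic part of $H$ does, so they are a multiple of it, and this defines $Z$. After subtracting (17), the remainder depends only on freely specifiable data, and so it is zero. By Euclidean invariance, $Z$ does not mix spins and acts on $B$ as a number $\mu$.

Take one probe $c^Y$ and two vector ends. No chain has a marked line, because the $\delta\phi$ leg of the unmarked ghost vertex cannot reach a vector end. By (A), eq. (17) holds for the part of $O_2$ quadratic in $B$.

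Let $H_B$ be the massless kinetic operator of $B$. The highest-derivative terms $B\,c^Yc^Y$ in $S_0\Delta=0$ give
$$\mu\,\big[H_B(c^Y\partial c^Y)+c^YH_B\,\partial c^Y\big]=0 .$$
Put $c^Y=\vartheta e^{ipx}+\vartheta'e^{ip'x}$, with odd constants $\vartheta,\vartheta'$ and $p^2=p'^2=0$. The second term vanishes, and the first is proportional to $(p+p')^2(p'-p)$. Hence $\mu=0$, and $O$ has no term quadratic in $B$ alone.

**The linear terms for $Yv\ne0$.** In this case we have found $O_2=0$, so no probe is marked. Take a probe $c^Y$ at $y$, a scalar probe $\chi$ at $z$, and two ends $B$.

In every chain a marked line joins one end to the $\delta\bar c$ leg at $y$. A scalar line then runs from $y$ to $z$, and a vector line from $z$ to the other end. Extract the leading singularity for $x'\to z$, and then for $z\to y$, choosing $Y^2\chi=Yv$. Its coefficient must vanish for $x\ne y$. As a function of $x-y$, it has a Fourier transform proportional to
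$$k_\mu\,P(-k^2)\,G^{YY}(k)\,\big(G(k)M^2\big)^{YY},\qquad M^2_{ab}=T_av\cdot T_bv . \tag{18}$$
So (18) is a polynomial. At large $k$ it behaves as $|Yv|^2k_\mu P(-k^2)/k^4$, which tends to zero. It must vanish, and therefore $P=0$.

Next take one probe $c^Y$ at $y$, and two scalar ends in $W$. Choose the direction $Yv$ at $x$, and at $x'$ the direction $\eta$ with $Y\eta=Yv$. As $x'\to y$, the chain whose marked line ends at $x'$ is only logarithmically singular. The other chain has a pole. Its coefficient has a Fourier transform proportional to
$$\lambda\,\big(Yv\cdot D_\phi(k)\,Yv\big)\big(G(k)M^2\big)^{YY},$$
where $D_\phi$ is the scalar propagator. The same argument gives $\lambda=0$. Thus $\ell=0$ when $Yv\ne0$.

**The non-linear terms.** Move 4 is now valid in both cases. So (11) holds for $B$ and all charged matter, which include every field occurring in $O$. One probe $c^Y$ gives (17), with $Z=0$ on $B$.

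Take a core made of $c^Y$ and one leg $\Phi$ among these fields. Let $E(\Phi,u)$ be the symmetric bilinear term of the classical field equations. The leg $\Phi$ sits either on the mark or on the vertex next to it, so
$$\mathcal T(u,u')=\int c^Y\Big[O_3(\Phi,u,u')-O_2\big(D*E(\Phi,u),u'\big)-O_2\big(u,D*E(\Phi,u')\big)\Big].$$
Using (17) and $Hu=Hu'=0$, we find
$$O_3(\Phi,u,u')=Zu'\cdot E(\Phi,u)+Zu\cdot E(\Phi,u') . \tag{19}$$
Both sides contain at most first derivatives of bosons and no derivatives of fermions. Hence (19) holds for arbitrary $u,u'$, not only for solutions.

For three arguments define $a_1=Z\Phi_1\cdot E(\Phi_2,\Phi_3)$, and $a_2,a_3$ cyclically. The symmetry of $O_3$ gives
$$a_2+a_3=a_1+a_3=a_1+a_2 ,$$
so $a_1=a_2=a_3$. Choose $\Phi_1=B$. Then $a_1=0$, and therefore $Z\Phi_2\cdot E(B,\Phi_3)=0$.

The minimal coupling makes $E(B,\Phi_3)$ take every value in the space of charged matter fields. It follows that $Z=0$. Then $O_2=0$, and $O_3=0$ by (19). A core made of $c^Y$ and two further legs finally gives $O_4=0$, since $O_4$ contains no derivatives. We have proved (4).

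Conversely, let $\Delta$ be of the form (4). The term $w\int c^Y$ has a single leg and enters no loop. The term $\int c^Y\ell$ occurs only for $Yv=0$, when its ghost leg cannot be contracted. So $I(\Delta)=0$, and $\mathcal A_{n+1}$ is local by (2). This completes the proof of **b)**.

### 3.4 Consequences and limits

The constant $w$ in (4) vanishes when the tadpoles are cancelled, because $(\Gamma,\Gamma)$ then has no term linear in the fields. With this normalization there is no exception in the Standard Model with its minimal matter content, nor in the Higgs–Kibble model. In these models, and for all semisimple groups, the breaking is local to all orders if and only if it vanishes to all orders.

A chiral gauge anomaly contains a term $\epsilon_{\mu\nu\rho\sigma}\,c\,\partial_\mu A_\nu\,\partial_\rho A_\sigma$ which no counter-term removes. It is never of the form (4). For semisimple groups and for the theories in b), a one-loop anomaly therefore makes $\mathcal A_2$ non-tame in every scheme that meets our assumptions. This proves, for these theories, the assertion made by analogy in [9].

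Since $S_0$ preserves tameness, a non-tame $\mathcal A_{n+1}$ cannot be cancelled by a tame counter-term of order $n+1$. Even a counter-term with arbitrary non-local momentum dependence fails, as long as it is polynomial in the fields.

The proof used only that $\Delta$ is local, obeys power counting and $S_0\Delta=0$, and makes the two functionals (5) tame. These conditions are linear in $\Delta$, so the proof also applies to the difference of two renormalizations. For semisimple groups, $\mathcal A_{n+1}$ modulo tame terms thus determines $\mathcal A_n$ uniquely. In case b) it determines $\mathcal A_n$ up to the terms (4).

The exceptions (4) do occur. A photon mass counter-term in QED gives $\Delta\propto\int c^Y\partial\!\cdot\!B$. The criterion "$\mathcal A_2$ is local only if $\mathcal A_1=0$" therefore does not extend to all gauge theories.

The hypotheses cannot simply be omitted:

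- In the Landau gauge, a vector mass counter-term gives $\Delta\propto\int c^a\partial\!\cdot\!A^a$. Then $I(\Delta)=0$, because the propagator is transverse. This reflects the known modified BRST invariance of the Curci–Ferrari mass term [12].
- If $B$ couples to nothing, the counter-term $(B^2)^2$ gives a non-linear breaking with a local one-loop insertion.
- The counter-term $\sigma^2\,\partial\!\cdot\!B$, with a free neutral scalar $\sigma$ and an unbroken $U(1)$, does the same.

## 4 Conclusions

For semisimple gauge groups, and for groups with one Abelian factor coupled to matter without singlets, we have found the necessary and sufficient condition for the first STI breaking to be followed by a local one. It does not depend on the loop order, or on whether the breaking is cohomologically trivial.

There is no intermediate behaviour. Either the breaking is the Abelian ghost term (4) and the next order is local, or the next order couples arbitrarily many distinct points.

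Two questions remain open. With several Abelian factors, or with one Abelian factor and neutral matter, we have proved a) but have not classified the breakings that vanish with the Abelian ghosts. Also, our statements concern the order immediately after the first breaking. We have not shown that each later order is non-local.

## Appendix A: Classical action

The gauge algebra has an orthonormal basis, with the couplings included in the generators $T_a$ and in the bracket. The generators are real and antisymmetric on the scalars $\phi$, and anti-Hermitian on the Weyl fermions $\psi$. We write $T_h=h^aT_a$ and $\nabla_\mu=\partial_\mu+A^a_\mu T_a$, with $T_aA=[e_a,A]$ on the vectors.

The invariant action is
$$S_{\rm inv}=\int d^4x\,\Big[\tfrac14F_{\mu\nu}^2+\tfrac12\big(\nabla_\mu(v+\phi)\big)^2+\bar\psi\,\bar\sigma_\mu\nabla_\mu\psi+V(v+\phi,\psi,\bar\psi)\Big].$$
Here $V$ contains any renormalizable invariant potential, masses and Yukawa couplings. The vacuum $v$ is a minimum of the potential and may be zero.

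The BRST transformations are
$$sA_\mu=\partial_\mu c+[A_\mu,c],\qquad s\phi=-T_c(v+\phi),\qquad s\psi=-T_c\psi,$$
$$sc=-\tfrac12[c,c],\qquad s\bar c=b,\qquad sb=0 .$$
The complete classical action is
$$S_{\rm inv}+s\!\int\bar c^a\Big(\partial\!\cdot\!A^a+\xi\,T_av\cdot\phi-\tfrac\xi2b^a\Big)+\int\big(K\cdot s\Phi+L\cdot sc\big),$$
where $\Phi=(A,\phi,\psi,\bar\psi)$. There is no $L$ for the Abelian ghosts. The dimensions of a field and of its antifield add up to four.

The gauge condition and the ghost equation state that the quantum corrections do not depend on $b$, and contain $\bar c$ only through
$$K^a_\mu+\partial_\mu\bar c^a,\qquad K_\phi-\xi\,\bar c^aT_av .$$
The Abelian vectors transform linearly, and as usual their sources $K_\mu$ are not renormalized. The breaking terms inherit these properties. We therefore set $b=\bar c=0$ on the external legs.

## Appendix B: Feynman rules

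After elimination of $b$ there is no vector–scalar propagator. The ghost propagator is $G=(-\square+\xi M^2)^{-1}$, and the vector propagator obeys $\partial_\mu D_{\mu\nu}=\xi\,\partial_\nu G$.

At short distance all propagators are diagonal in the internal indices, to leading order. With $g(x)=1/(4\pi^2x^2)$, they behave as $g$ for ghosts and scalars, as $\sigma\cdot\partial g$ for fermions, and as
$$D_{\mu\nu}\simeq g(x)\Big[\frac{1+\xi}2\,\delta_{\mu\nu}+(1-\xi)\frac{x_\mu x_\nu}{x^2}\Big]$$
for vectors. Mass corrections are less singular.

Each exact free propagator is an entire function divided by a power of $x^2$, plus an entire function times $\log x^2$. The pole has order one for ghosts and scalars, and at most two for fermions and vectors. A derivative raises the order by at most one.

The marked line produced by $X_0$ is a convolution of two ghost propagators, and is logarithmic at short distance. It is infrared finite where it is used, because each $\delta\bar c$ leg is either differentiated or projected on the massive ghosts by $T_av$.

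The cubic vertices needed in the text are the following, up to signs and numerical factors. Derivatives have been integrated off the external leg.

| External leg | Vertices |
|---|---|
| $L$ | $L\cdot[\delta c,\delta c]$ |
| $K$ | $K\cdot T_a\delta\Phi\;\delta c^a$ |
| $A$ | $\partial_\mu\delta\bar c\cdot[A_\mu,\delta c]$; $\quad A^a_\mu\,T_a\delta\phi\cdot\partial_\mu\delta\phi$; $\quad A^a_\mu\,\delta\bar\psi\,\bar\sigma_\mu T_a\delta\psi$ |
| $c$ | $\partial_\mu\delta\bar c\cdot[\delta A_\mu,c]$; $\quad\xi\,\delta\bar c^a\,(T_av\cdot T_b\delta\phi)\,c^b$ |
| $\phi$ | $T_a\phi\cdot(2\,\delta A^a_\mu\partial_\mu\delta\phi+\partial\!\cdot\!\delta A^a\,\delta\phi)$; $\quad\xi\,\delta\bar c^a\,(T_av\cdot T_b\phi)\,\delta c^b$ |
| $\psi$ | $\delta A^a_\mu\,\delta\bar\psi\,\bar\sigma_\mu T_a\psi$, and the conjugate for $\bar\psi$ |

The other cubic vertices are the non-Abelian three-vector vertex and the non-derivative vertices $AA\phi$, $\phi^3$ and $\phi\psi\psi$. None of them contributes to the leading singularities used above. The vertex $BA\phi$ vanishes when $Yv=0$.
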